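\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\qn}[1]{\langle #1\rangle}

\begin{document}

\title[Classical parameters and half dual polar graphs]
{A characterization of the half dual polar parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $b\geq 2$, a distance-regular graph with classical
parameters $(D,b,\alpha,\beta)$, $\alpha\notin\{0,b-1,b\}$, and sufficiently
large diameter has exactly the intersection numbers of a half dual polar graph
over a finite field. Unless $\alpha=b^2/(b+1)$, the lower bound on the diameter
does not depend on $b$.
\end{abstract}

\maketitle

\section{Introduction}

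Let $q$ be a prime power, and consider a hyperbolic quadratic form on
$\mathbb F_q^{2n}$. Its totally singular $n$-dimensional subspaces fall into two
families. The half dual polar graph $D_{n,n}(q)$ has one of these families as its
vertex set, two subspaces being adjacent when they meet in dimension $n-2$. It is
distance-regular of diameter $D=\lfloor n/2\rfloor$, and it has classical
parameters $(D,b,\alpha,\beta)$ with $b=q^2$ and $\alpha=q^2+q$.

Bannai and Ito \cite{BI} proposed to classify the $Q$-polynomial distance-regular
graphs of large diameter, and the graphs with classical parameters form the core
of this problem; see the survey \cite{DKT}. One part of the problem is to
characterize the known graphs by their intersection numbers, as was done for
Grassmann and bilinear forms graphs in \cite{M95,M99,GK19,GKG,KLG}. The other
part is to decide which parameters can occur at all. In the known families of
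unbounded diameter with $b\geq2$, the parameter $\alpha$ is $0$ (dual polar
graphs), $b-1$ (bilinear and alternating forms graphs), $b$ (Grassmann graphs),
or $b+\sqrt b$ (half dual polar graphs).

Metsch \cite{M99} showed that only Grassmann and bilinear forms graphs occur when
$b\geq 2$, $\alpha>0$ and $\beta$ is large, and Lv and Koolen \cite{LK} reduced his bound on
$\beta$ to a constant multiple of $b^{D}$. Koolen, Ge, Lv and Yang \cite{KGLY}
bounded $\alpha$ by a cubic polynomial in $b$ for $D\geq9$. They conjectured
that, once $D$ exceeds an absolute constant, $\alpha\leq b+\sqrt b$ if $b$ is a
square and $\alpha\leq b$ otherwise, and they verified this for $b\leq100$.
Gavrilyuk and Vidali \cite{GV} excluded further parameters with $b=2$.

In this paper we determine all the parameters of large diameter with $b\geq 2$ and
$\alpha\notin\{0,b-1,b\}$. We show that $b=q^2$, that $q$ is a prime power, and
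that both $\alpha$ and $\beta$ are exactly those of $D_{2D,2D}(q)$ or
$D_{2D+1,2D+1}(q)$; see Theorem~\ref{main}. The conjecture of \cite{KGLY}
follows. The conclusion cannot be strengthened to an isomorphism, because of the
Ustimenko graphs \cite[Section~9.4]{BCN} and the graphs of Qiao, Xia, Ge and
Koolen \cite{QXGK}. Our result falls short of a full classification: it does not
determine $\beta$ when $\alpha\in\{0,b-1,b\}$ (see Remark~\ref{rem}).

The proof rests on two observations. First, since the multiplicity of the second
largest eigenvalue is an integer, $b^D$ and $\beta$ lie on a conic with small
coefficients. One further multiplicity forces this conic to split into two
lines, and this determines $\alpha$ and $\beta$. Second, the gap in the local
spectrum given by the Terwilliger polynomial makes the Bose--Laskar argument
\cite{BL} exact. The cliques that it produces then yield a $3$-dimensional
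projective space of order $q$. The combination of the Bose--Laskar argument with
local eigenvalues comes from \cite{KLG,KGLY}, and the use of traces to determine
the local spectrum comes from \cite{GK19,GKG}.

The paper is organized as follows. Section~2 collects the results that we quote.
In Section~3 we construct the large cliques and find their order. In Section~4
we study the conic. Section~5 contains the main theorem.

\section{Definitions and preliminaries}

\subsection{Basic notation}
Graphs are finite, undirected and simple. We write $N_G(x)$ for the set of
neighbors of a vertex $x$ of $G$, and also for the \emph{local graph} induced on
this set. The all-one vector and matrix are denoted by $\one$ and $J$.

The letter $C$ denotes an absolute constant, which may change from one
occurrence to the next. We say that $D$ is \emph{large} if it exceeds a suitable
absolute constant. The \emph{height} of a rational number is the larger of the
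absolute values of its numerator and denominator in lowest terms. A rational
number is \emph{small} if its height is at most $b^C$, and it has \emph{small
denominator} if its denominator is at most $b^C$. Both properties are preserved
by a bounded number of additions and multiplications.

\subsection{Distance-regular graphs}
We use the standard notation $a_i,b_i,c_i$ and $k=b_0$ of \cite{BCN}. Put
$[i]=(b^i-1)/(b-1)$. A distance-regular graph $G$ of diameter $D$ has
\emph{classical parameters} $(D,b,\alpha,\beta)$ if
\[
b_i=([D]-[i])(\beta-\alpha[i]),\qquad c_i=[i](1+\alpha[i-1])\qquad(0\le i\le D).
\]
From now on $G$ is such a graph with $D\geq3$ and $b\geq2$. Then $b$ is an
integer \cite[Proposition~6.2.1]{BCN} and $\alpha\geq0$ \cite{LK}. We assume
that $\alpha>0$, and put
\[
r=[D],\quad s=\beta-\alpha,\quad t=\alpha(r-1),\quad
\theta=\min\{s,t\},\quad d=a_1+1 .
\]
Then $c_2=(b+1)(\alpha+1)$ and
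\begin{equation}\label{basic}
d=s+t+\alpha,\qquad \alpha k=(s+\alpha)(t+\alpha),\qquad \alpha b_1=st .
\end{equation}
As $c_2$ and $a_1$ are integers, so are $(b+1)\alpha$ and $(b+1)\beta$. As
$b_{D-1}>0$, we have $\beta>\alpha[D-1]$.

The eigenvalues of $G$ are $\theta_i=b_i/b^i-[i]$, in decreasing order
\cite[Corollary~8.4.2]{BCN}. In particular $\theta_D=-r$, so by the Delsarte
bound a clique has at most $\beta+1$ vertices. To write down the multiplicities,
put
\[
T=b^D,\qquad y=1+\frac{(b-1)\beta}{\alpha},\qquad z=1-\frac{b-1}{\alpha}.
\]
Thus $y>T/b$ and $z<1$. Moreover, $z=0$ means $\alpha=b-1$, and $z=1/b$ means
$\alpha=b$. In these variables the usual formula reads as follows.

\begin{lemma}[cf.\ {\cite[Theorem~8.4.3]{BCN}}]\label{mult}
The multiplicity of $\theta_j$, $1\le j\le D$, is
\[
m_j=b^{-\binom j2}\,
\frac{(yT-zb^{2j})\prod_{l=1}^{j-1}(yT-zb^l)\prod_{l=0}^{j-1}(T-b^l)(y-b^l)}
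{\prod_{l=1}^{j}(b^l-1)(y-zb^l)(T-zb^l)} .
\]
\end{lemma}

\begin{lemma}\label{bounds}
\begin{enumerate}[(1)]
\item {\rm\cite[Theorem~1.1]{KGLY}} If $D\geq9$, then $\alpha<b^2(b+1)+1$.
\item {\rm\cite[Theorem~1]{LK}} Unless $G$ is a Grassmann graph or a bilinear
forms graph,
\[
\beta<\frac{2(b+2)}{2b+3}\,r\,
\max\{(b+2)(\alpha b+b+\alpha),\ (b+1)(b^2+b+2)-3\}.
\]
\end{enumerate}
\end{lemma}

In Sections 3--5 we assume that \emph{$D$ is large and $\beta\le b^Cr$}. By
Lemma~\ref{bounds}, the latter is automatic if $\alpha\notin\{b-1,b\}$. Under
this assumption $\alpha$, $z$ and $c_2$ are small, $y$ has small denominator,
and each of $s,t,d,y,T$ lies between $b^{-C}r$ and $b^Cr$.

For a vertex $x$, let $M=M_x$ be the adjacency matrix of $N_G(x)$ plus the
identity matrix. It has order $k$, and $M\one=d\one$.

\begin{lemma}\label{local}
\begin{enumerate}[(1)]
\item Every eigenvalue $\eta$ of $M$ satisfies $-b\le\eta\le0$ or
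$\eta\geq\theta$. In particular, $M(M-\theta I)$ is positive semidefinite.
\item If $\beta\le\alpha r$, then the second largest eigenvalue of $M$ is at
most $s=\theta$.
\item The multiplicity of $-b$ as an eigenvalue of $M$ is at least $k-m_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Terwilliger polynomial of $G$ has degree $4$, negative leading coefficient
and roots $-b-1,-1,s-1,t-1$, and it is nonnegative at every nonprincipal
eigenvalue of a local graph \cite[Theorem~4.2, Proposition~4.3]{GK15}. This
gives (1). Part (2) is \cite[Theorem~4.4.3]{BCN}; cf.\ \cite[Section~3]{GV}.

Let $(u_i)$ be the standard sequence of $\theta_1$. From $\theta_1+1=b_1/b$ we
get $1-u_1=b(u_1-u_2)$. So in the standard representation for $\theta_1$, the
neighbors of $x$ have Gram matrix $(u_1-u_2)(M+bI)+u_2J$. This matrix has rank
at most $m_1$, and $\one$ is an eigenvector with eigenvalue $\theta_1^2/k\ne0$.
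Its kernel is therefore orthogonal to $\one$ and is annihilated by $M+bI$.
\end{proof}

\subsection{Linear spaces and integral points}
A \emph{linear space} is a system of points and blocks in which any two points
lie in exactly one block. We need two classical theorems.

\begin{theorem}[Veblen--Young \cite{VY}]\label{vy}
Suppose that every block of a finite linear space has $q+1\geq3$ points, that
any two intersecting blocks lie in a subspace which is a projective plane, and
that there are more than $q^2+q+1$ points. Then $q$ is a prime power.
\end{theorem}

\begin{theorem}[Siegel--Mahler, cf.\ {\cite[Theorem~7.3.9]{BG}}]\label{siegel}
A geometrically irreducible affine curve over $\mathbb Q$ with at least three
points at infinity has only finitely many points with coordinates in
$\mathbb Z[1/N]$, for any fixed positive integer $N$.
\end{theorem}

\section{An exact Bose--Laskar argument}

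A vertex outside a maximal clique is nonadjacent to some vertex of it, and so
has at most $c_2$ neighbors in it. In particular, two maximal cliques share at
most $c_2$ vertices. A \emph{line} is a maximal clique $L$ with
$|L|-1>\theta/2$. For a maximal clique $L$ and $x\in L$, we write
$\ell=\ell_L=|L|-1$, and we let $f=f_L$ be the characteristic vector of
$L\setminus\{x\}$ in $N_G(x)$.

\begin{lemma}\label{lines}
\begin{enumerate}[(1)]
\item Every maximal clique has $\ell\le b^C$ or $\ell\geq\theta-b^C$.
\item Every edge lies on at most $b^C$ lines, and every vertex on at most
$b^Cr$ lines.
\item For every edge $xv$, all but at most $b^C$ of the triangles on $xv$ lie
on exactly one line. Consequently,
$\bigl|\sum_{L\ni x,v}\ell_L-d\bigr|\le b^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $Mf$ equals $\ell$ on $L\setminus\{x\}$. Its other entries are at
most $c_2$, and their sum is at most $\ell d$. By Lemma~\ref{local}(1),
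\[
\theta\ell^2=\theta f^{\mathsf T}Mf\le\|Mf\|^2\le\ell^3+c_2\ell d .
\]
So $\ell(\theta-\ell)\le c_2d\le b^C\theta$, which gives (1).

The lines on an edge $xv$ have more than $\theta/2$ vertices each, meet pairwise
in at most $c_2$ vertices, and cover at most $d+1\le b^C\theta$ vertices. As $D$
is large, there are at most $b^C$ of them. Hence $x$ lies on at most
$2b^Ck/\theta$ lines, and (2) follows.

Let $W$ be the set of common neighbors of $x$ and $v$, and let $w_1,\dots,w_p$
be a largest anti-clique in $W$. Then $N_G(x)$ contains an induced $K_{1,p}$, so
$p\le(b+1)^2$ by Lemma~\ref{local}(1) and interlacing. Every vertex of $W$ is
equal or adjacent to some $w_i$, and at most $p^2c_2$ of them are adjacent to
two. The vertices that are equal or adjacent to $w_i$ and to no other member of
the anti-clique form a clique, by the maximality of $p$. By (1), this clique
either has at most $b^C$ vertices or lies on a line through $x$ and $v$. Thus at
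most $b^C$ vertices of $W$ lie on no line through $x$ and $v$. By (2), at most
$b^C$ of them lie on more than one. This proves (3).
\end{proof}

The next lemma will be used only with $b$ fixed.

\begin{lemma}\label{near}
Let $b$ and $\alpha$ be fixed. If there is a sequence of such graphs with
$D\to\infty$ and $\beta/(\alpha r)\to1$, then $\alpha$ is an integer.
\end{lemma}

\begin{proof}
Here $s\sim t\sim\beta$ and $d\sim2\beta$. By Lemma~\ref{lines} and the Delsarte
bound, all lines have $\ell\sim\beta$, and eventually every edge lies on exactly
two lines.

Fix $x$, and let $u$ be at distance $2$ from $x$. For a line $L$ through $x$,
let $\phi_L$ be the number of neighbors of $u$ on $L$. Then
$\sum_L\phi_L=2c_2$. If $\phi_L>0$, then $L\setminus\{x\}$ lies among the
$a_2+c_2$ neighbors of $x$ within distance $2$ of $u$. Since
$a_2\sim2(b+1)\beta$, eventually at most $2(b+1)$ lines have $\phi_L>0$. Choose
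exactly $2(b+1)$ lines through $x$, including all of these, and sum over them:
\begin{equation}\label{var}
\sum_L(\phi_L-\alpha-1)^2=\sum_L\phi_L(\phi_L-1)-2c_2\alpha .
\end{equation}
Two vertices of $L$ have $d-\ell_L$ common neighbors outside $L$, and
$\sum_{L\ni x}\ell_L=2k$. So the sum of $\sum_L\phi_L(\phi_L-1)$ over all $u$ is
at most
\[
\sum_{L\ni x}\ell_L^2(d-\ell_L)\sim2k\beta^2 .
\]
By \eqref{basic}, the number of vertices $u$ is
$kb_1/c_2\sim k\beta^2/(\alpha c_2)$. Hence \eqref{var} tends to $0$ on average
over $u$. As the $\phi_L$ are integers, so is $\alpha$.
\end{proof}

We now give a condition under which the order of a line is known exactly.

\begin{theorem}\label{exact}
Suppose that, for every vertex $x$, the eigenvalue $d$ of $M_x$ is simple and
every other positive eigenvalue equals $\theta$. Then every line $L$ has
$\ell_L=\theta+\alpha$, and
\begin{equation}\label{Mf}
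Mf_L=\theta f_L+\alpha\one\qquad\text{for every }x\in L .
\end{equation}
In particular, a vertex outside a line has $0$ or $\alpha+1$ neighbors on it.
\end{theorem}

\begin{proof}
Fix $x\in L$. Let $\Pi$ be the orthogonal projection onto the sum of the
eigenspaces of $M$ with eigenvalues in $[-b,0]$, and put $g=\Pi f$.

\begin{claim}\label{proj}
$\|g\|^2\le b^C/r$.
\end{claim}

\begin{proof}
Let $N$ be the incidence matrix between $N_G(x)$ and the lines through $x$, and
put $R=NN^{\mathsf T}-M$. By Lemma~\ref{lines}, each row of the symmetric matrix
$R$ has at most $b^C$ nonzero entries, each of absolute value at most $b^C$.
Hence $\|R\|\le b^C$, and $\|\Pi N\|^2=\|\Pi(M+R)\Pi\|\le b^C$.

Write $N^{\mathsf T}f=\ell e_L+\kappa$, where $e_L$ is the unit vector at $L$.
The vector $\kappa$ has at most $b^Cr$ entries, all in $[0,c_2]$. Since
$Ne_L=f$, we have $\ell f=(M+R)f-N\kappa$. Applying $\Pi$ gives
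\[
\ell\|g\|\le(b+\|R\|)\sqrt\ell+\|\Pi N\|\,\|\kappa\|\le b^C\sqrt r ,
\]
and the claim follows because $\ell\geq b^{-C}r$.
\end{proof}

Put $\ell_0=\theta+\alpha$. By \eqref{basic}, $(d-\theta)/k=\alpha/\ell_0$. The
vector $f$ is the sum of $(\ell/k)\one$, of $g$, and of a vector in the kernel
of $M-\theta I$. Therefore
\[
g^{\mathsf T}(\theta I-M)g=\theta\ell-\ell^2+(d-\theta)\frac{\ell^2}{k}
=\frac{\theta\ell}{\ell_0}\,(\ell_0-\ell).
\]
The left side lies between $\theta\|g\|^2$ and $(\theta+b)\|g\|^2$. By
Claim~\ref{proj}, $0\le\ell_0-\ell\le b^C/r$. As $(b+1)\ell_0$ is an integer and
$D$ is large, $\ell=\ell_0$. Hence $g=0$, which gives \eqref{Mf}.

If $u\notin L$ has a neighbor on $L$, take this neighbor as $x$. By \eqref{Mf},
$u$ has exactly $\alpha$ further neighbors on $L$.
\end{proof}

\begin{corollary}\label{delsarte}
If $\beta\le\alpha r$, then every line has $\beta+1$ vertices, and $\alpha$ is
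an integer.
\end{corollary}

\begin{proof}
By Lemma~\ref{local}(1) and (2), Theorem~\ref{exact} applies with $\theta=s$.
Lines exist by Lemma~\ref{lines}(3).
\end{proof}

\section{A conic through the parameters}

In this section $\alpha\notin\{b-1,b\}$. Put $c=zb$, so that $c\ne0,1$.

\begin{lemma}\label{conic}
There is a small rational number $\lambda>0$ such that $F(T,y)=0$, where
\[
F(X,Y)=(X+Y-c-1)(X+Y-c-b)-\lambda(X-c)(Y-c).
\]
\end{lemma}

\begin{proof}
Put $u=y-c$ and $v=T-c$. Both are positive, and $u,v$ lie between $b^{-C}T$ and
$b^CT$. Define
\[
\lambda=\frac{(u+v+c-1)(u+v+c-b)}{uv}.
\]
Then $F(T,y)=0$ and $0<\lambda\le b^C$. We have
\[
(T-1)(y-1)=uv+(c-1)(u+v+c-1),\qquad yT-zb^2=uv+c(u+v+c-b).
\]
By Lemma~\ref{mult}, the product of these two numbers is $(b-1)m_1uv$. Hence
\[
(b-1)m_1=uv+(c-1)(u+v+c-1)+c(u+v+c-b)+c(c-1)\lambda .
\]
Since $m_1$ is an integer, $c(c-1)\lambda$ has small denominator. As $c(c-1)$ is
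small and nonzero, $\lambda$ is small.
\end{proof}

It is convenient to expand $F$ as
\begin{equation}\label{expand}
F(X,Y)=(X+Y)^2-\lambda XY+p(X+Y)+p_0,
\end{equation}
where $p=\lambda c-2c-b-1$ and $p_0=(c+1)(c+b)-\lambda c^2$ are small.

\begin{lemma}\label{point}
Suppose that $z$ is not a power of $b$ with integer exponent. Fix a positive
integer $j$. If $D$ exceeds a constant depending only on $j$, then
$F(zb^j,b^e)=0$ for some integer $e$ with $1-j\le e\le j$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $j$. Put $X_0=zb^j$ and $B=T-X_0$, and write
$U\equiv0$ if $U/B$ has small denominator. This relation is preserved by sums,
and by multiplication by numbers with small denominator.

Let $P(T,y)$ be the numerator of the fraction in Lemma~\ref{mult}, regarded as a
polynomial in $T$ and $y$ with small coefficients. Since $m_j$ is an integer and
$B$ is a factor of the denominator, $P(T,y)\equiv0$. Also
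$P(T,y)-P(X_0,y)\equiv0$. Now
\[
P(X_0,y)=X_0^{\,j}\prod_{l=0}^{j-1}(X_0-b^l)\cdot\prod_{e=1-j}^{j}(y-b^e).
\]
The factor in front of the last product is small, and it is nonzero by the
assumption on $z$. Hence $\prod_e(y-b^e)\equiv0$.

Next, $F(X_0,y)=F(X_0,y)-F(T,y)\equiv0$. Each difference $F(X_0,b^e)-F(X_0,y)$
is $y-b^e$ times a number with small denominator. Multiplying these differences
and expanding, we obtain $\prod_eF(X_0,b^e)\equiv0$. This product has absolute
value at most $b^C$, whereas $B\geq T/2$. So its quotient by $B$ has denominator
at most $b^C$ and absolute value at most $2b^{C-D}$. For large $D$ it is zero.
\end{proof}

\begin{lemma}\label{split}
If $\alpha\ne b^2/(b+1)$, then $b=q^2$ for an integer $q\geq2$, $z=1/q$, and
$y=q^{2D\pm1}$.
\end{lemma}

\begin{proof}
Suppose that $z$ is a power of $b$. Then $z=b^{-m}$ with $m\geq1$, and
$\alpha=(b-1)b^m/(b^m-1)$. As $(b+1)\alpha$ is an integer, $b^m-1$ divides
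$b^2-1$. So $\alpha=b$ or $\alpha=b^2/(b+1)$, and both are excluded. Hence
Lemma~\ref{point} applies.

We take for $j$ a sufficiently large absolute constant; below, $C$ does not
depend on $j$. Lemma~\ref{point} gives a zero $(X_0,Y_0)=(zb^j,b^e)$ of $F$ with
$|X_0|\geq b^{j-C}$. If one of $|X_0|,|Y_0|$ exceeded the other by a factor
$b^C$, with $C$ large enough, then its square would dominate all other terms in
\eqref{expand}. Therefore $|j-e|\le C$. So $\rho=X_0/Y_0=zb^{j-e}$ is small and
nonzero, and $Y_0\geq b^{j-C}$. The equation $F(X_0,Y_0)=0$ reads
\[
\bigl((\rho+1)^2-\lambda\rho\bigr)Y_0^2+p(\rho+1)Y_0+p_0=0 .
\]
The roots of a nonzero polynomial with small coefficients have absolute value at
most $b^C$. By the choice of $j$, all three coefficients vanish.

From $(\rho+1)^2=\lambda\rho$ and $\lambda>0$ we get $\rho>0$. Thus $z>0$ and
$p=p_0=0$. The last two equations give
\[
(c+1)(c+b)=\lambda c^2=(2c+b+1)c ,
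\]
that is, $c^2=b$. Hence $q=c$ is a positive integer, $z=1/q$, and
$\lambda=(q+1)^2/q$. Finally, $F(X,Y)=(Y-qX)(Y-X/q)$, so $y=q^{\pm1}T$.
\end{proof}

\begin{lemma}\label{exception}
For fixed $b$, the case $\alpha=b^2/(b+1)$ occurs for only finitely many $D$.
\end{lemma}

\begin{proof}
Suppose that it occurs for infinitely many $D$. Here $c=1/b$. The number
$\lambda$ is small, so we may assume that it is the same for all these $D$.

If $\lambda=4$, then \eqref{expand} gives $y-T=O(\sqrt T)$, and so
$\beta/(\alpha r)\to1$. This contradicts Lemma~\ref{near}, as $\alpha$ is not an
integer. Thus $\lambda\ne0,4$.

The conic $F=0$ passes through the points $(c,1)$, $(c,b)$, $(1,c)$ and $(b,c)$,
no three of which are collinear. If it were reducible, it would consist of two
lines, each joining two of these points. As $F$ is monic in each variable,
neither line is $X=c$ or $Y=c$. The four other joining lines have negative
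slope, and so cannot contain $(T,y)$ for large $D$. Hence the conic is
geometrically irreducible.

Since $\lambda\ne0,4$, the conic has two distinct points at infinity. It also
has an affine point with $X=0$. So the curve $\{F(X,Y)=0,\ XW=1\}$ has at least
three points at infinity. It contains the infinitely many points $(T,y,1/T)$,
whose coordinates lie in $\mathbb Z[1/N]$ for a fixed $N$. This contradicts
Theorem~\ref{siegel}.
\end{proof}

\section{Characterization of the half dual polar parameters}

We can now prove the main result. By \cite[Table~6.1]{BCN}, the graphs
$D_{2D,2D}(q)$ and $D_{2D+1,2D+1}(q)$ have classical parameters
\begin{equation}\label{hdp}
\Bigl(D,\ q^2,\ q^2+q,\ q\,\frac{q^{m}-1}{q-1}\Bigr)
\end{equation}
with $m=2D-1$ and $m=2D+1$, respectively.

\begin{theorem}\label{main}
There are an absolute constant $D_0$ and a function $D_1(b)$ with the following
property. Let $G$ be a distance-regular graph with classical parameters
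$(D,b,\alpha,\beta)$, where $b\geq2$, $D\geq D_0$ and $\alpha\notin\{0,b-1,b\}$.
Then one of the following holds.
\begin{enumerate}[(1)]
\item $b=q^2$ for a prime power $q$, and $G$ has the intersection numbers of
$D_{2D,2D}(q)$ or of $D_{2D+1,2D+1}(q)$.
\item $\alpha=b^2/(b+1)$, $\beta>\alpha[D]$ and $D\le D_1(b)$.
\end{enumerate}
In particular, {\rm(1)} holds whenever $D$ is sufficiently large in terms of $b$.
\end{theorem}

\begin{proof}
If $\alpha=b^2/(b+1)$, then (2) holds by Corollary~\ref{delsarte} and
Lemma~\ref{exception}. Otherwise Lemma~\ref{split} shows that $G$ has the
parameters \eqref{hdp} for an integer $q\geq2$ and $m=2D\pm1$. It remains to
prove that $q$ is a prime power. We do this in several claims.

Let $n\in\{2D,2D+1\}$ be such that $\{T,y\}=\{q^n,q^{n-1}\}$, and write
$\qn i=(q^i-1)/(q-1)$. Then $\{s,t\}=\{q^3\qn{n-3},q^3\qn{n-2}\}$, and
\[
\theta=q^3\qn{n-3},\qquad d-\theta=q\qn n,\qquad d=(q+1)(\theta+\alpha)-b,\qquad
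k=\frac{q\qn n\qn{n-1}}{q+1}.
\]

\begin{claim}\label{c1}
Every edge lies on exactly $q+1$ lines, \eqref{Mf} holds, and a vertex outside a
line has $0$ or $q^2+q+1$ neighbors on it.
\end{claim}

\begin{proof}
By Lemma~\ref{mult}, $m_1=q(q^n-1)(q^{n-2}+1)/(q^2-1)$. Hence
\[
k-m_1=\frac{q^2\qn n\qn{n-3}}{q+1}.
\]
Moreover, $b+\theta=q^2\qn{n-2}$, and $k-d=b_1=q^5\qn{n-2}\qn{n-3}/(q+1)$ by
\eqref{basic}. It follows that
\[
\operatorname{tr}M(M-\theta I)=k(d-\theta)=d(d-\theta)+(k-m_1)\,b(b+\theta).
\]
By Lemma~\ref{local}, every eigenvalue of $M$ contributes a nonnegative amount
to this trace, and $-b$ occurs at least $k-m_1$ times. So one eigenvalue $d$ and
$k-m_1$ eigenvalues $-b$ account for the whole trace, and all other eigenvalues
are $0$ or $\theta$. Thus Theorem~\ref{exact} applies, and every line has
$\ell=\theta+\alpha$. Since $d=(q+1)\ell-b$, Lemma~\ref{lines}(3) shows that
every edge lies on $q+1$ lines.
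\end{proof}

\begin{claim}\label{c2}
No two lines share exactly $\alpha+1$ vertices.
\end{claim}

\begin{proof}
Suppose that $K$ and $L$ do. Work in the local graph of one of their common
vertices, and let $h$ be the characteristic vector of the other $\alpha$ common
vertices. By \eqref{Mf},
\[
h^{\mathsf T}Mf_K=h^{\mathsf T}Mf_L=\alpha\ell,\qquad
f_K^{\mathsf T}Mf_L=\alpha(\theta+\ell)\le2\alpha\ell .
\]
Put $w=h-(\alpha/\ell)(f_K+f_L)$. Then
$w^{\mathsf T}Mw\le-\alpha^2+4\alpha^3/\ell$ and $\|w\|^2\le\alpha$. Since
$\alpha=b+q$, we obtain $w^{\mathsf T}(M+bI)w\le-q\alpha+4\alpha^3/\ell<0$. This
contradicts Lemma~\ref{local}(1).
\end{proof}

\begin{claim}\label{c3}
There are vertices $x,u$ at distance $2$ such that, for any two adjacent common
neighbors $v,v'$ of $x$ and $u$, each of the triangles $xvv'$ and $uvv'$ lies on
exactly one line.
\end{claim}

\begin{proof}
By Lemma~\ref{lines}(3), at most $b^Ck|V(G)|$ ordered triangles $xvv'$ do not
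lie on exactly one line. For each of them there are at most $a_1$ choices of
$u$. So at most $2b^Ca_1k|V(G)|$ ordered pairs $(x,u)$ fail. There are
$kb_1|V(G)|/c_2$ ordered pairs at distance $2$, and $b_1\geq b^{-C}ra_1$.
\end{proof}

Fix such $x$ and $u$, and let $S$ be their set of common neighbors. Let
$\mathcal P$ be the set of lines through $x$ that meet $S$; we call its elements
\emph{points}. Each $v\in S$ defines a \emph{block} $B_v$, which consists of the
$q+1$ lines through $x$ and $v$. By Claim~\ref{c3}, two blocks $B_v$ and
$B_{v'}$ share one point if $v,v'$ are adjacent, and no point otherwise.

\begin{claim}\label{c4}
These blocks form a linear space on $q^3+q^2+q+1$ points.
\end{claim}

\begin{proof}
By Claim~\ref{c1}, every point lies in $q^2+q+1$ blocks. Since
$|S|=c_2=(q^2+1)(q^2+q+1)$, there are $(q^2+1)(q+1)$ points. Each point shares a
block with $q(q^2+q+1)$ other points, that is, with all of them.
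\end{proof}

\begin{claim}\label{c5}
Any two intersecting blocks lie in a projective plane.
\end{claim}

\begin{proof}
If $B_v$ and $B_{v'}$ intersect, then $v,v'$ and $u$ lie on a line $K$. By
Claim~\ref{c1}, $|K\cap S|=q^2+q+1$. The blocks defined by $K\cap S$ form a
family $\mathcal B$ of pairwise intersecting blocks. No point $L$ lies in all of
them, for otherwise $K\cap L=K\cap S$, contrary to Claim~\ref{c2}.

Given a point, choose a block of $\mathcal B$ that misses it. The blocks of
$\mathcal B$ through the point meet this block in distinct points, so there are
at most $q+1$ of them. On the other hand, each block of $\mathcal B$ has $q+1$
points and meets $q^2+q$ other blocks of $\mathcal B$. Hence every point covered
by $\mathcal B$ lies in exactly $q+1$ blocks of $\mathcal B$. So $\mathcal B$
covers $q^2+q+1$ points, and each of these is joined within $\mathcal B$ to
$q(q+1)$ others. Thus $\mathcal B$ is a projective plane and a subspace of
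$\mathcal P$.
\end{proof}

By Claims~\ref{c4} and \ref{c5} and Theorem~\ref{vy}, $q$ is a prime power.
\end{proof}

Since $b^2/(b+1)<b$, the conjecture of Koolen, Ge, Lv and Yang \cite{KGLY} holds
in the following stronger form.

\begin{corollary}
Let $G$ have classical parameters $(D,b,\alpha,\beta)$ with $b\geq2$ and
$D\geq D_0$. If $\alpha>b$, then $G$ has the intersection numbers of a half dual
polar graph. In particular, $b$ is then the square of a prime power and
$\alpha=b+\sqrt b$.
\end{corollary}

\begin{remark}\label{rem}
The constant $D_0$ is effective, but we have not computed it. The function
$D_1(b)$ comes from Theorem~\ref{siegel}, and we give no bound for it. The
argument of Section~4 does not apply when $\alpha\in\{b-1,b\}$: then $c(c-1)=0$,
the multiplicity $m_1$ is a polynomial in $T$ and $y$, and no conic arises. For
these two values, Section~3 still provides the lines, and it shows that they are
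Delsarte cliques if $\beta\le\alpha[D]$. It does not determine $\beta$. The
twisted Grassmann graphs \cite{vDK} show that the conclusion of
Theorem~\ref{exact} fails in general when $\beta>\alpha[D]$.
\end{remark}

\end{document}
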